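\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\newcommand{\iG}{\widehat{\mathfrak G}}
\newcommand{\GO}{\mathfrak G^{\mathsf O}}
\newcommand{\Inv}{\mathsf{Invol}_n}
\newcommand{\linv}{\ell_{\mathsf{inv}}}
\newcommand{\BPD}{\mathsf{InvBPD}_K}
\newcommand{\blank}{\mathsf{blank}}
\newcommand{\upturn}{\mathsf{upturn}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\bp}{\partial^{(\beta)}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
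\newcommand{\sL}{\mathsf L}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}

\begin{document}
\title{Pipe dreams and symmetric matrix Schubert varieties\\ for arbitrary involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Marberg, Morales, and Yu that expresses every involution Grothendieck polynomial as a sum over triangular bumpless pipe dreams. We then turn to orthogonal Grothendieck polynomials, whose known formulas require a vexillary involution. We give a signed formula and a divided difference recurrence that hold for all involutions, and we show by an example in $S_6$ that signs cannot be avoided. These results rest on a proof of the conjectures of Marberg and Pawlowski that the minors defining a symmetric matrix Schubert variety generate a prime ideal and form a Gr\"obner basis. The Gr\"obner statement holds for any collection of northwest rank conditions, any antidiagonal term order, and any field.
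\end{abstract}

\section{Introduction}

The \emph{involution Grothendieck polynomials} $\iG_z$ and the \emph{orthogonal Grothendieck polynomials} $\GO_z$ are two families in $\ZZ[\beta][x_1,x_2,\dots]$ indexed by the set $\Inv$ of involutions in $S_n$. At $\beta=0$ they agree up to a power of two. Marberg, Morales, and Yu \cite{MMY} found a bumpless pipe dream formula for this common specialization. They extended it to $\GO_z$ for vexillary $z$ and conjectured an extension to $\iG_z$. This article gives formulas for both families with no hypothesis on $z$.

\subsection{Involution pipe dreams}

Bumpless pipe dreams on a square grid compute Schubert polynomials \cite{LLS} and Grothendieck polynomials \cite{Wei}. The objects of \cite{MMY} are the lower halves of the symmetric ones. Each half belongs to a set $\BPD(z)$ for a unique $z\in\Inv$, and has distinguished sets of \emph{blank} and \emph{upturn} tiles; Section~\ref{bpd-sect} recalls the definitions. Write
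\[
x_p\oplus x_q=x_p+x_q+\beta x_px_q,\qquad x_{p\oplus p}=x_p,\qquad x_{p\oplus q}=x_p\oplus x_q\ \text{ for }p\ne q,
\]
and let $\linv(z)$ be the average of the length of $z$ and its number of $2$-cycles. Our first result is \cite[Conj.~3.8]{MMY}.

\begin{mainthm}\label{thmA}
For every $z\in\Inv$,
\[
\iG_z=\sum_{D\in\BPD(z)}\beta^{|\blank(D)|-\linv(z)}\prod_{(p,q)\in\blank(D)}x_{p\oplus q}\prod_{(p,q)\in\upturn(D)}(1+\beta x_{p\oplus q}).
\]
\end{mainthm}

Setting $\beta=0$ recovers the first main theorem of \cite{MMY}, which is proved there with transition equations. Hamaker and Weigandt \cite{HW} obtained the symplectic counterpart of Theorem~\ref{thmA}, also by transition. We use instead a Yang--Baxter equation and a reflection equation.

\subsection{Orthogonal Grothendieck polynomials}

The polynomial $\GO_z$ represents the $K$-theory class of the closure of an $\mathsf O_n$-orbit in the flag variety \cite{MP20}. For vexillary ($2143$-avoiding) $z$ there are several formulas for it \cite{MP20,MW}, and the second main theorem of \cite{MMY} writes it as a sum over bumpless pipe dreams with weights in $\ZZ_{\ge0}[\beta][x_1,x_2,\dots]$. One would like such a formula for all $z$. None exists: we show in Example~\ref{neg-ex} that
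\begin{equation}\label{neg-eq}
\text{the coefficient of }x_1^5x_2^5x_3^3x_4^3\text{ in }\GO_{351624}\text{ is }-\beta^{11}.
\end{equation}

There is, however, a signed formula. Let $U=[u_{pq}]$ be a generic symmetric $n\times n$ matrix, so $u_{pq}=u_{qp}$, and let $U_{[p][q]}$ be its northwest $p\times q$ submatrix. Set $r_z(p,q)=|\{j\le p:z(j)\le q\}|$ and
\[
\Delta_n=\{(p,q):1\le q\le p\le n-q\}.
\]
A \emph{filling} $E$ of $\Delta_n$ has entries $E_{pq}\in\{0,1,2\}$ for $p>q$ and $E_{pp}\in\{0,1\}$. Let $\open(E)$ be the set of positions whose entry is less than the largest allowed value. Call $E$ \emph{$z$-admissible} if, for all $p,q\in[n]$, no minor of size $r_z(p,q)+1$ in $U_{[p][q]}$ has an antidiagonal term dividing $\prod_{(j,l)\in\Delta_n} u_{jl}^{E_{jl}}$.

\begin{mainthm}\label{thmB}
For every $z\in\Inv$,
\[
\GO_z=\sum_{E\ z\text{-admissible}}(-\beta)^{|\open(E)|-\linv(z)}\prod_{(p,q)\in\open(E)}(x_p\oplus x_q)\prod_{(p,q)\in\Delta_n}\bigl((1+\beta x_p)(1+\beta x_q)\bigr)^{E_{pq}}.
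\]
\end{mainthm}

Wyser and Yong \cite[\S2.2]{WY} showed that the usual divided difference operators $\bp_i$ fail to compute these classes. Our next theorem gives the exact correction. Fix $i\in[n-1]$. An \emph{arc} of $z$ is a pair $(b,c)$ with $b\le i<c=z(b)$. It is \emph{innermost} if no arc $(b',c')$ has $b<b'$ and $c'<c$.

\begin{mainthm}\label{thmC}
Let $z\in\Inv$ with $z(i)>z(i+1)$. Exactly one of the following cases applies.
\begin{enumerate}
\item[(a)] If $z(i)=i+1$, then $(2+\beta x_i+\beta x_{i+1})\,\GO_{s_iz}=\bp_i\bigl((1+\beta x_{i+1})\GO_z\bigr)$.
\item[(b)] If $z(i)\le i$ or $z(i+1)>i$, then $\GO_{s_izs_i}=\bp_i\GO_z$.
\item[(c)] If $z(i+1)<i$ and $z(i)>i+1$, list the innermost arcs as $(b_0,c_0),\dots,(b_k,c_k)$ with $b_0<\dots<b_k$. Form $y\in\Inv$ from $z$ by replacing these cycles with $(b_0,c_1),\dots,(b_{k-1},c_k)$ and $(i,i+1)$. Then
\[
\GO_{s_izs_i}=\bp_i\GO_z-(-\beta)^k\bigl(\bp_i\GO_y-\GO_{s_iy}\bigr).
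\]
\end{enumerate}
These identities determine every $\GO_z$ from $\GO_{n\cdots321}=\prod_{(p,q)\in\Delta_n}(x_p\oplus x_q)$.
\end{mainthm}

Both theorems depend on a Gr\"obner basis. A \emph{condition} is a triple $(p,q,k)$ with $0\le p,q\le n$ and $k\ge0$. For a set $C$ of conditions, let $I_C$ be the ideal generated by the minors of size $k+1$ in $U_{[p][q]}$, for all $(p,q,k)\in C$. A symmetric partial permutation matrix $w$ defines the conditions $(p,q,r_w(p,q))$, where $r_w(p,q)=\operatorname{rank}w_{[p][q]}$. We write $I_w$ for their ideal. Its zero set $X_w$ is a \emph{symmetric matrix Schubert variety}.

\begin{mainthm}\label{thmD}
The following hold over any field.
\begin{enumerate}
\item[(a)] For every finite set $C$ of conditions, the minors generating $I_C$ form a Gr\"obner basis in every antidiagonal term order.
\item[(b)] For every symmetric partial permutation matrix $w$, the ideal $I_w$ is prime.
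\end{enumerate}
\end{mainthm}

For the ideals $I_w$ and a reverse lexicographic order, both parts were conjectured by Marberg and Pawlowski \cite[\S6]{MP24}, following \cite{HMP}, and checked by computer for $n\le7$. Primality for vexillary involutions is proved in \cite[App.~A]{MMY} using diagonal term orders, and Gr\"obner bases for other ideals of symmetric minors appear in \cite{EFRW}. Those initial ideals are square-free. Ours are not, and the ideals $I_C$ need not be radical.

\subsection{Applications and outline}

It is shown in \cite[\S7]{MP24} that the stable limits of the polynomials $\GO_{1^N\times z}$ exist provided each $I_w$ is the full ideal of $X_w$. Theorem~\ref{thmD} makes this unconditional, which resolves the existence question in \cite[Prob.~5.3]{MP20}. By \eqref{neg-eq}, the expansion of $\GO_z$ in Grothendieck polynomials need not be nonnegative. This answers a question of Marberg and Wen \cite[\S1.4]{MW} and corrects the statement about monomial positivity in \cite[\S1.2]{MW}. Finally, summing Theorem~\ref{thmA} over $z$ gives the product formula \cite[Prop.~7.1]{MMY}, for which a Yang--Baxter proof is announced but not included there.

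Section~\ref{prelim-sect} fixes notation. Section~\ref{bpd-sect} proves Theorem~\ref{thmA} and is independent of what follows it. Section~\ref{gr-sect} proves Theorem~\ref{thmD}, and Section~\ref{orth-sect} deduces Theorems~\ref{thmB} and~\ref{thmC}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Involutions and divided differences}

Let $[n]=\{1,\dots,n\}$, let $s_i=(i,i+1)$, and let $w_0=n\cdots321$. Using the Demazure product $\circ$, set $\pi_iz=s_i\circ z\circ s_i$ for $z\in\Inv$. If $z(i)>z(i+1)$ then $\pi_iz=z$. Otherwise $\pi_iz$ is $s_iz$ when $z$ fixes $i$ and $i+1$, and is $s_izs_i$ when it does not; in both cases $\linv(\pi_iz)=\linv(z)+1$. Each $z$ with $z(i)>z(i+1)$ equals $\pi_iz'$ for exactly one $z'\ne z$. The operators $\pi_i$ are idempotent and satisfy the braid relations.

Throughout, $a_p=1+\beta x_p$, and $s_i$ acts on polynomials by exchanging $x_i$ and $x_{i+1}$. Define
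\[
\delta_if=\frac{a_i\,s_if-a_{i+1}f}{a_i-a_{i+1}}\qquad\text{and}\qquad\bp_i=-\beta\delta_i .
\]
The polynomials $\iG_z$ are determined by the following rules \cite[\S2.3]{MMY}:
\begin{equation}\label{iG-def}
\iG_{w_0}=\prod_{(p,q)\in\Delta_n}x_{p\oplus q},\qquad \iG_{z}=\bp_i\iG_{\pi_iz}\quad\text{if }\pi_iz\ne z.
\end{equation}

Grade $S=\CC[u_{pq}]$ by giving $u_{pq}$ the weight $a_pa_q$, and write $\ch$ for the Hilbert series. The \emph{$K$-polynomial} of a graded ideal $I$ is $\cK(I)=\ch(S/I)\prod_{p\ge q}(1-a_pa_q)$. By definition \cite[Def.~2.18]{MP20},
\begin{equation}\label{GO-def}
\GO_z=(-\beta)^{-\linv(z)}\,\cK(I(X_z)),
\end{equation}
where $I(X_z)$ is the radical ideal of $X_z$. If $z$ is $132$-avoiding, then $\GO_z$ is the product of $x_p\oplus x_q$ over the positions with $p\ge q$ and $r_z(p,q)=0$ \cite[Thm.~3.8]{MP20}.

\subsection{Antidiagonals}\label{anti-sect}

An \emph{antidiagonal} $P$ is a sequence of cells $(p,q)$ whose rows strictly decrease and whose columns strictly increase. Its monomial $u^P=\prod_{(p,q)\in P}u_{pq}$ need not be square-free. For a monomial $m$, define
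\[
\rho_m(p,q)=\max\{|P|:P\subseteq[p]\times[q]\text{ is an antidiagonal and }u^P\text{ divides }m\}.
\]
This function is symmetric, and it grows by $0$ or $1$ when one argument grows by $1$. Let $J_C$ be the monomial ideal spanned by all $m$ with $\rho_m(p,q)>k$ for some $(p,q,k)\in C$, and define $J_w$ likewise. The condition $(p,q,k)$ \emph{implies} $(q,p,k)$, $(p-1,q,k)$, and $(p+1,q,k+1)$, in the sense that adjoining them changes neither $I_C$ nor $J_C$. Two sets of conditions are \emph{equivalent} if they define the same two ideals.

A term order is \emph{antidiagonal} if $u_{pq'}u_{p'q}>u_{pq}u_{p'q'}$ whenever $p<p'$ and $q<q'$. In such an order, the leading term of each minor is its antidiagonal term, with coefficient $\pm1$. Hence $J_C\subseteq\init(I_C)$. Call $C$ \emph{good} if equality holds. This is a statement about Hilbert series, so it does not depend on the antidiagonal order.

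Partially order the variables $u_{pq}$ with $p\le q$ by comparing both indices. The graded reverse lexicographic order for any linear extension is antidiagonal, since $u_{pq}$ is then the smallest of the four variables above.

\section{Bumpless pipe dreams}\label{bpd-sect}

This section proves Theorem~\ref{thmA}. Yang--Baxter arguments for Grothendieck polynomials go back to Fomin and Kirillov \cite{FK}, and were applied to square bumpless pipe dreams in \cite{BFHTW,BS}. Reflection equations for the uncolored six-vertex model on a triangle are used in \cite{Kup,BFK}. We need a reflection equation with values in the module spanned by involutions.

\subsection{Triangular pipe dreams}

Place a tile in each matrix position $(p,q)$ with $1\le q\le p\le n$. The tiles with $p>q$ are squares. Those with $p=q$ are triangles, with a west side and a south side. A \emph{triangular bumpless pipe dream} $D$ marks certain sides as occupied by pipes, subject to three rules:
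\begin{itemize}
\item the west boundary is empty;
\item the south boundary is fully occupied;
\item each square has as many pipes leaving by its north and east sides as entering by its west and south sides.
\end{itemize}
A tile is \emph{blank} if no pipe enters it, and a \emph{crossing} if two do. It is an \emph{upturn} if exactly one pipe enters, from the west, and (for a square) leaves to the north.

Read the diagonals $p-q=n-1,\dots,1,0$ in this order, each from northwest to southeast. At each crossing, record one plus the number of pipes in the earlier tiles of the same diagonal. If the resulting word is $(i_1,\dots,i_k)$, then $D\in\BPD(z)$ for $z=\pi_{i_1}\cdots\pi_{i_k}1$ \cite[Prop.~3.12(d)]{MMY}.

Let $M$ be the free $\ZZ[a_1,\dots,a_n]$-module on $\Inv$. Set $a_{pq}=1+\beta x_{p\oplus q}$, which is $a_pa_q$ for $p>q$ and $a_p$ for $p=q$. Define
\[
Z=\sum_{z\in\Inv}Z_z\,z\in M,\qquad Z_z=\sum_{D\in\BPD(z)}\ \prod_{\blank(D)}(a_{pq}-1)\prod_{\upturn(D)}a_{pq}.
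\]
Theorem~\ref{thmA} asserts that $Z_z=\beta^{\linv(z)}\iG_z$.

A \emph{state} is a sequence $\varepsilon\in\{0,1\}^{2n}$ with $n$ ones. A triple $\mathsf X=[\,x;\,N;\,x'\,]$, with $N$ a $2\times2$ matrix, defines matrices $\mathsf X_1,\dots,\mathsf X_{2n-1}$ indexed by states. The $(\varepsilon,\varepsilon')$ entry of $\mathsf X_k$ is zero unless the two states agree outside positions $k$ and $k+1$. Otherwise it depends on what those positions contain:
\begin{itemize}
\item for $00$ it is $x$;
\item for $10$ or $01$ it is the entry of $N$, whose rows and columns are ordered as $10,01$;
\item for $11$ it is $x'$, with the symbol $\pi$ read as $\pi_{j+1}$ for $j=\varepsilon_1+\dots+\varepsilon_{k-1}$.
\end{itemize}
The entries lie in the $0$-Hecke algebra, and any two such matrices commute if their subscripts differ by at least two. Fix $i\in[n-1]$, put $a=a_i$, $b=a_{i+1}$, and $h=a+(b-a)\pi$, and define
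\[
\sL(c)=\left[c-1;\begin{pmatrix}c&1\\1&1\end{pmatrix};\pi\right],\qquad
\sB(c)=\left[c-1;\begin{pmatrix}c&0\\0&1\end{pmatrix};\pi\right],\qquad
\sR=\left[a;\begin{pmatrix}a&0\\b-a&b\end{pmatrix};h\right].
\]

Attach $\sL_{p+q-1}(a_pa_q)$ to the square $(p,q)$ and $\sB_{2p-1}(a_p)$ to the triangle $(p,p)$. Let $\sT$ be the product of these matrices, with each tile preceding its north and east neighbors. All such orders give the same product. Let $\mathbf 1$ be the column vector whose entries all equal the identity involution $1\in M$. Then
\begin{equation}\label{Z-eq}
Z=(\sT\mathbf 1)_{0^n1^n}.
\end{equation}
Indeed, a state records the occupied sides along a lattice path from the northwest corner to the southeast corner. The path starts as the west and south boundary, and each $\sL$ moves it across one square. When the tiles are multiplied diagonal by diagonal, the Hecke factors spell the word of $D$.

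\subsection{Local relations}

\begin{lemma}\label{ybe-lem}
For any scalar $c$,
\[
\sR_{k+1}\sL_k(ca)\sL_{k+1}(cb)=\sL_k(cb)\sL_{k+1}(ca)\sR_k
\quad\text{and}\quad
\sL_{k+1}(cb)\sL_k(ca)\sR^\top_{k+1}=\sR^\top_k\sL_{k+1}(ca)\sL_k(cb).
\]
\end{lemma}

\begin{proof}
Consider the first identity on positions $k,k+1,k+2$. With no pipes, both sides equal $a(ca-1)(cb-1)$. With three pipes, it is the braid relation. In the bases $100,010,001$ and $110,101,011$, both sides equal
\[
\begin{pmatrix}a^2c(bc-1)&abc&a\\a(bc-1)&abc&a\\(b-a)(bc-1)&b(bc-1)&a(bc-1)\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}abc\,\pi&a\pi&0\\bc\,h&abc+(b-a)\pi&b\pi\\h&h&b\pi\end{pmatrix},
\]
respectively, using $h\pi=b\pi$. The matrices $\sL_k$ are symmetric. So the second identity follows by transposing and applying the anti-automorphism that fixes each $\pi_j$.
\end{proof}

\begin{lemma}\label{refl-lem}
Let $\mathsf C(a,b)=\sL_{k+1}(ab)\sB_k(a)\sB_{k+2}(b)\mathbf 1$. Then $\sR_{k+2}\,\mathsf C(a,b)=\sR_k^\top\,\mathsf C(b,a)$.
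\end{lemma}

\begin{proof}
Suppose $j$ pipes precede position $k$, and write $\pi_1,\pi_2,\pi_3$ for $\pi_{j+1},\pi_{j+2},\pi_{j+3}$. In $M$ we have
\begin{equation}\label{mod-rel}
\pi_1\pi_21=\pi_2\pi_11\qquad\text{and}\qquad\pi_1(\pi_2\pi_1\pi_31)=\pi_3(\pi_2\pi_1\pi_31),
\end{equation}
since, up to the shift by $j$, these involutions are $321$ and $4321$. Put $w=ab$. For each occupancy of positions $k,\dots,k+3$, the table lists the entry of $\mathsf C(a,b)$ and the common value of the two sides. All expressions are applied to $1\in M$.
\[
\begin{array}{c|l|l}
\text{state}&\mathsf C(a,b)&\text{both sides}\\\hline
0000&(w-1)(a-1)(b-1)&a(w-1)(a-1)(b-1)\\
1000&(w-1)a(b-1)&(w-1)a^2(b-1)\\
0100&(w-1)b&(w-1)w\\
0010&w-1&(w-1)a\\
0001&(w-1)(a-1)&(w-1)a(b-1)\\
1100&w(1+(b-1)\pi_1)&aw(1+(b-1)\pi_1)\\
1010&w+(b-1)\pi_1&a(w+(b-1)\pi_1)\\
1001&(w-1)a&w(w-1+b-a)+(b-a)(b-1)\pi_1\\
0110&b\pi_1&w\pi_1\\
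0101&w+(a-1)\pi_1&b(w+(b-1)\pi_1)\\
0011&1+(a-1)\pi_1&a(1+(b-1)\pi_1)\\
1110&b\pi_2\pi_1&w\pi_2\pi_1\\
1101&w\pi_1+a\pi_2&bw\pi_1+w\pi_2+b(b-a)\pi_2\pi_1\\
1011&\pi_1+a\pi_2&a\pi_1+w\pi_2+(b-a)\pi_2\pi_1\\
0111&\pi_1\pi_2&b\pi_2\pi_1\\
1111&\pi_2\pi_1\pi_3&(a+(b-a)\pi_1)\pi_2\pi_1\pi_3
\end{array}
\]
Each side is a combination of at most two entries of the middle column, with $a$ and $b$ exchanged for the right side. The last five rows use \eqref{mod-rel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{proposition}\label{exch-prop}
If $\pi_iz\ne z$ then $Z_z=-\delta_iZ_{\pi_iz}$.
\end{proposition}

\begin{proof}
Factor $\sT=\sT'\,\sT''\,\sT'''\,\sL_{2i}(ab)\sB_{2i-1}(a)\sB_{2i+1}(b)$. Here $\sT'$ contains rows $n,\dots,i+2$ and has subscripts at least $i+2$. The factor $\sT'''$ contains rows $i-1,\dots,1$ and has subscripts at most $2i-3$. The remaining factor is
\[
\sT''=\prod_{q=1}^{i-1}\sL_{i+q}(a_qb)\,\sL_{i+q-1}(a_qa).
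\]
Let $s_i$ act on coefficients. Applying the first identity of Lemma~\ref{ybe-lem} once in each row gives $\sR_{n+i}\sT'=(s_i\sT')\sR_{2i+1}$. The matrix $\sR_{2i+1}$ commutes with $\sT''\sT'''$. Lemma~\ref{refl-lem} turns it into $\sR^\top_{2i-1}$ and exchanges $a$ and $b$ in the last three factors. This matrix commutes with $\sT'''$, and the second identity of Lemma~\ref{ybe-lem} gives $\sT''\sR_{2i-1}^\top=\sR_i^\top(s_i\sT'')$. Finally $\sR_i^\top$ commutes with $s_i\sT'$. Hence
\[
\sR_{n+i}\,\sT\mathbf 1=\sR_i^\top\,(s_i\sT)\mathbf 1.
\]
By \eqref{Z-eq}, the entry at $0^n1^n$ reads $(a+(b-a)\pi_i)Z=a\,s_iZ$. The coefficient of $\pi_iz$ in this equation is $bZ_{\pi_iz}+(b-a)Z_z=a\,s_iZ_{\pi_iz}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{iG-def} and Proposition~\ref{exch-prop}, it suffices to show that $Z_{w_0}=\prod_{\Delta_n}(a_{pq}-1)$.

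The diagonal with $k$ tiles carries $k$ pipes, so it has at most $\lfloor k/2\rfloor$ crossings. Since $\sum_{k=1}^n\lfloor k/2\rfloor=\linv(w_0)$, any $D\in\BPD(w_0)$ attains all these bounds. We claim that the numbers of pipes in the tiles of this diagonal form the sequence $0^j2^j$ if $k=2j$, and $0^j12^j$ if $k=2j+1$. This is clear for $k=1$. The sequence $0^j2^j$ is necessarily followed by $0^j12^j$, with the lone pipe entering from the south. That pipe must leave to the east, or else the next diagonal has only $j$ crossings. This proves the claim by induction.

So there is at most one such $D$. It has no upturns, and its blank set is $\Delta_n$. If it did not exist, then Proposition~\ref{exch-prop} would give $Z=0$. This is false, since all weights have nonnegative coefficients in $\beta,x_1,\dots,x_n$ and the pipe dream with $n$ vertical pipes has weight $1$.
\end{proof}

\section{Gr\"obner geometry for symmetric matrix Schubert varieties}\label{gr-sect}

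This section proves Theorem~\ref{thmD}. Like Knutson and Miller \cite{KM}, we relax rank conditions one index at a time and compare Hilbert series. The comparison uses a bracketing operator on monomials. For generic matrices, crystal operators on standard monomials are studied by Price, Stelzer, and Yong \cite{PSY}. The new difficulty in the symmetric case is that one variable can serve both a row and a column of an antidiagonal.

\subsection{Raising operators}

Fix $i\in[n-1]$ and write $s=i$ and $t=i+1$. Regard a monomial $m$ as a multiset of \emph{edges} $u_{pq}$, each with two \emph{ends} labeled $p$ and $q$. Write $m=u_{st}^{2\kappa}\,\overline m$, where $u_{st}^2$ does not divide $\overline m$. The \emph{letters} of $m$ are the ends of edges of $\overline m$ that are labeled $s$ or $t$. The \emph{partner} of a letter is the label of the other end of its edge.

Sort the letters into \emph{groups} by partner, with the partners $s$ and $t$ forming a single \emph{middle group}. List the groups in increasing order, and within each group list the letters $s$ before the letters $t$. If $u_{st}$ divides $\overline m$, its letter $t$ is listed first among the letters $t$ of the middle group. In the resulting word, treat each $t$ as an opening bracket and each $s$ as a closing bracket, and match brackets as usual.

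The unmatched letters form a word $s\cdots s\,t\cdots t$. Call $m$ \emph{lowest} if it has no unmatched $s$. If $m$ has an unmatched $t$, let $e(m)$ be the monomial obtained by changing the first one to $s$.

Fix $\kappa$, the size of each group, and the edges with no end labeled $s$ or $t$. The monomials with these data correspond bijectively to the words in $s,t$ that weakly increase on each group. Changing the first unmatched $t$, or the last unmatched $s$, preserves this set of words and the matching. Hence the monomials are partitioned into \emph{strings}
\[
m,\ e(m),\ \dots,\ e^d(m),
\]
where $m$ is lowest and $d$ is its number of ends labeled $t$ minus its number labeled $s$.

\begin{lemma}\label{raise-lem}
If $e(m)$ is defined, then $\rho_{e(m)}(p,q)\ge\rho_m(p,q)$ for all $p$ and $q$.
\end{lemma}

\begin{proof}
Let $\xi$ be the letter that $e$ changes, and let $c$ be its partner. Since $\xi$ is unmatched, the following holds.
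\begin{enumerate}
\item[$(*)$] Each letter $s$ in a later group than $\xi$, say with partner $c'$, is matched with a letter $t$ strictly after $\xi$, whose partner $c^*$ satisfies $c\le c^*<c'$.
\end{enumerate}
Let $P\subseteq[p]\times[q]$ be an antidiagonal with $u^P\mid m$. Assign distinct edges of $m$ to its cells, so that each assigned edge has a \emph{row end} and a \emph{column end}. We seek an antidiagonal of the same size, in the same rectangle, whose monomial divides $e(m)$. Any one that avoids the edge of $\xi$ will do. So assume this edge is assigned. After transposing if necessary, $\xi$ is the row end of a cell $(t,c)$.

\emph{Case 1: row $s$ of $P$ is empty.} Move $(t,c)$ to $(s,c)$.

From now on, the cell after $(t,c)$ is $(s,c')$ for some $c'>c$.

\emph{Case 2: $c'=t$ and $\kappa>0$.} Replace these two cells by $(t,s)$ and $(s,t)$, using edges of $u_{st}^{2\kappa}$.

Outside Case 2, we cannot have $(c,c')=(s,t)$, and the row end $\eta$ of $(s,c')$ is a letter in a later group than $\xi$. Let $\eta^*$ be the letter matched with $\eta$, and let $c^*$ be its partner. Then $c\le c^*<c'$ by $(*)$.

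\emph{Case 3: the edge of $\eta^*$ is unassigned.} Replace $(t,c)$ by $(t,c^*)$.

Otherwise $\eta^*$ is the column end of a cell $(c^*,t)$, because $\xi$ is the only row end labeled $t$.

\emph{Case 4: column $s$ of $P$ is nonempty.} The cell before $(c^*,t)$ is then $(d,s)$ with $d>c^*$. We have $d\ne t$, since $(c,c')\ne(s,t)$. So the column end $\zeta$ of $(d,s)$ is a letter in a later group than $\eta^*$. By $(*)$, it is matched with a letter $\zeta^*\notin\{\xi,\eta^*\}$ whose partner $d^*$ satisfies $c\le d^*<d$. The edge of $\zeta^*$ is unassigned, since $\xi$ and $\eta^*$ are the only assigned ends labeled $t$.

If $d^*\le c^*$, replace $(t,c)$ by $(t,d^*)$. If $d^*>c^*$, replace $(c^*,t)$ by $(d^*,t)$, which frees the edge of $\eta^*$. When $c^*=t$, this is also the edge of $\xi$ and we are done. Otherwise we go on to replace $(t,c)$ by $(t,c^*)$.

\emph{Case 5: column $s$ of $P$ is empty.} We have $c^*\ne s$, for otherwise $\eta$ and $\eta^*$ would lie in the same group. Three possibilities remain.
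\begin{itemize}
\item If $c^*=t$, then the cell of $\xi$ is $(t,t)$. Move it to $(t,s)$.
\item If $c^*<s$, then $(c^*,t)$ comes after $(s,c')$, and $c'<s$. Take the segment of $P$ from $(s,c')$ up to but excluding $(c^*,t)$, and transpose it. Its rows now lie in $[c',s)$ and its columns in $(c^*,s]$, so it still fits between $(t,c)$ and $(c^*,t)$. Row $s$ is now empty, so Case 1 applies.
\item If $c^*>t$, then $(c^*,t)$ comes before $(t,c)$. Transpose the segment from $(c^*,t)$ to $(t,c)$ inclusive. Its rows now lie in $[t,c]$ and its columns in $[t,c^*]$, so it still fits because $c\le c^*<c'$. Now $\xi$ is the column end of $(c,t)$, and we move this cell to $(c,s)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{low-lem}
If $m$ is lowest and $q\ne i$, then $\rho_m(i,q)\le\max\{\rho_m(i-1,q),\ \rho_m(i+1,q)-1\}$.
\end{lemma}

\begin{proof}
Adjoin an index $0$. The first letter of $u_{0t}m$ is unmatched, so $e(u_{0t}m)=u_{0s}m$. Let $k=\rho_m(i,q)$. Prepending $(t,0)$ to an antidiagonal for $m$ gives one of size $k+1$ for $u_{0t}m$ in $[0,t]\times[0,q]$. By Lemma~\ref{raise-lem}, there is also such an antidiagonal $P$ for $u_{0s}m$.

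If $P$ avoids the edge $u_{0s}$, then $\rho_m(i+1,q)\ge k+1$. If $P$ starts with $(s,0)$, then $\rho_m(i-1,q)\ge k$. If $P$ ends with $(0,s)$, then $q\ge i+1$, and $\rho_m(i-1,q)\ge\rho_m(i+1,i-1)\ge k$.
\end{proof}

\subsection{Gr\"obner bases}

Let $V$ be the complex vector space with basis $v_1,\dots,v_n$, and let $V_p$ be the span of $v_1,\dots,v_p$. Identify $u_{pq}$ with $v_pv_q\in\operatorname{Sym}^2V$. The group $G=\mathrm{GL}_2(\CC)$ acts on the span of $v_s$ and $v_t$ and fixes the other basis vectors, so it acts on $S$. Let $F$ be the derivation of $S$ induced by $v_s\mapsto v_t$. Its kernel is spanned by the lowest weight vectors. Fix an antidiagonal term order.

\begin{lemma}\label{ker-lem}
The leading monomial of every nonzero element of $\ker F$ is lowest.
\end{lemma}

\begin{proof}
Let $m$ be lowest, with $N$ letters. Relabeling the letters of $\overline m$ defines a $G$-equivariant map $(\CC^2)^{\otimes N}\to S$. Consider the tensor with $v_t\otimes v_s-v_s\otimes v_t$ at each matched pair and $v_t$ at each unmatched letter. Multiply its image by $(u_{st}^2-u_{ss}u_{tt})^\kappa$ to obtain $f_m\in\ker F$.

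Matched letters lie in different groups. So exchanging the labels in a matched pair replaces some $u_{tc}u_{sc'}$ with $c<c'$ by the smaller monomial $u_{sc}u_{tc'}$, whatever other exchanges have been made. Hence $f_m$ has leading monomial $m$.

Each string has the character of an irreducible $G$-module. So in each weight, $\dim\ker F$ equals the number of lowest monomials. The elements $f_m$ therefore form a basis of $\ker F$, and their leading monomials are distinct.
\end{proof}

\begin{proposition}\label{step-prop}
Let $C$ be good and contain no condition $(i,i,k)$. Form $C'$ by replacing each $(i,q,k)$ or $(q,i,k)$ in $C$ with the two conditions $(i-1,q,k)$ and $(i+1,q,k+1)$. Then $C'$ is good, and $I_{C'}=\bigcap_{g\in G}gI_C$.
\end{proposition}

\begin{proof}
The ideal $I_{C'}$ is contained in $I_C$. It is $G$-stable because no condition in $C'$ has $i$ among its first two coordinates. So it lies in the $G$-module $W=\bigcap_g gI_C$.

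Fix a total degree $d$. Choose a basis of $W_d\cap\ker F$ consisting of weight vectors with distinct leading monomials. Each of these monomials $m$ is lowest by Lemma~\ref{ker-lem}, and lies in $\init(I_C)=J_C$. By Lemma~\ref{low-lem} we have $m\in J_{C'}$, and by Lemma~\ref{raise-lem} the whole string of $m$ lies in $J_{C'}$. The size of this string is the dimension of the $G$-module generated by the corresponding basis vector. Therefore
\[
\dim W_d\le\dim(J_{C'})_d\le\dim(I_{C'})_d\le\dim W_d,
\]
and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}(a)]
First work over $\CC$ and induct on $|C|$. We may assume that every $(p,q,k)\in C$ has $p\le q$. Choose such a condition with $p$ minimal. The set $C_0$ of remaining conditions is good by induction. If $k\ge p$ then the chosen condition is vacuous, so assume $k<p$. For each $k$-element subset $T\subseteq[p]$, put
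\[
C_T=C_0\cup\{(j,q,|T\cap[j]|):0\le j\le p\}.
\]

When $T=\{p-k+1,\dots,p\}$, the set $C_T$ is equivalent to $C_0\cup\{(p-k,q,0)\}$. The added condition contributes the ideal $\mathfrak a$ generated by a lower set of variables in the partial order of Section~\ref{anti-sect}. Take a reverse lexicographic antidiagonal order in which these variables are the smallest. Then $\init(I_{C_0}+\mathfrak a)=\init(I_{C_0})+\mathfrak a$ \cite[Prop.~15.12]{Eis}, so $C_T$ is good.

Next suppose $C_T$ is good, with $i\notin T$ and $i+1\in T$. Since $i<p$, the only condition of $C_T$ that involves the index $i$ is $(i,q,|T\cap[i]|)$. Both $(C_T)'$ and $C_{s_iT}$ are equivalent to $C_T$ with this condition deleted. So $C_{s_iT}$ is good by Proposition~\ref{step-prop}. Repeating this step shows that $C_{[k]}$ is good, and $C_{[k]}$ is equivalent to $C$.

The minors have integer coefficients and leading coefficients $\pm1$. So the monomials outside $J_C$ span $\ZZ[u_{pq}]/I_C$. They are independent over $\CC$, so they form a $\ZZ$-basis, and hence a basis after tensoring with any field.
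\end{proof}

\subsection{Primality}

\begin{proof}[Proof of Theorem~\ref{thmD}(b)]
Work over a field $\KK$ and induct on $n$. If the first row of $w$ is zero, then $I_w$ contains every $u_{1q}$, and we may delete the index $1$. Otherwise let $w_{1j}=1$. Then $u_{1q}\in I_w$ for all $q<j$.

We claim that no minimal generator of $J_w$ involves $u_{1j}$. Suppose $P\subseteq[p]\times[q]$ is an antidiagonal with $|P|>r_w(p,q)$ and $u_{1j}\mid u^P$. After transposing if necessary, $P$ ends with $(1,j)$. Its other cells lie in $[p]\times[j-1]$, and their number is at least $r_w(p,q)\ge r_w(p,j)>r_w(p,j-1)$. This proves the claim. So $u_{1j}$ is a nonzerodivisor modulo $J_w$, and by part (a) also modulo $I_w$.

It remains to show that $I_w\Lambda$ is prime, where $\Lambda$ is obtained from $\KK[u_{pq}]$ by inverting $u_{1j}$ and setting $u_{1q}=0$ for $q<j$. For each $l>j$, subtract $u_{1l}/u_{1j}$ times row and column $j$ of $U$ from row and column $l$. If $j>1$, then for each $l\notin\{1,j\}$ subtract a multiple of row and column $1$ from row and column $l$, so as to clear the entries $(l,j)$ and $(j,l)$. These operations add earlier lines to later ones, so they preserve the ideals of minors of all northwest submatrices.

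The result is the direct sum of the original block on $\{1,j\}$ and a symmetric matrix $U'$ on the other indices. Let $\Lambda_0$ be the subring generated by $u_{1j}^{-1}$ and the variables with an index in $\{1,j\}$. Each $u'_{pq}-u_{pq}$ lies in $\Lambda_0$, so the $u'_{pq}$ are free polynomial generators of $\Lambda$ over $\Lambda_0$. Every northwest submatrix of the block on $\{1,j\}$ is equivalent, under invertible row and column operations, to the corresponding submatrix of $w$. Hence $I_w\Lambda$ is generated by the ideal $I_{w'}$ of $U'$, where $w'$ is $w$ with the indices $1$ and $j$ deleted. So $\Lambda/I_w\Lambda$ is a localization of a polynomial ring over $\KK[u'_{pq}]/I_{w'}$, which is a domain by induction.
\end{proof}

\section{Orthogonal Grothendieck polynomials}\label{orth-sect}

We return to $\CC$. By Theorem~\ref{thmD} and \eqref{GO-def}, every $z\in\Inv$ satisfies
\[
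\cK_z:=\cK(I_z)=\cK(J_z)=(-\beta)^{\linv(z)}\GO_z.
\]

\subsection{Admissible fillings}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose an antidiagonal $P\subseteq[p]\times[q]$ contains a cell $(b,c)$ with $b+c>n$. Then
\[
|P|\le(p-b)+1+(q-c)\le p+q-n\le r_z(p,q).
\]
So the generators of $J_z$ involve only the variables indexed by $\Delta_n$. They have degree at most two in each off-diagonal variable and at most one in each diagonal variable. Hence a monomial lies outside $J_z$ exactly when its exponents on $\Delta_n$, truncated at these bounds, form a $z$-admissible filling $E$.

The monomials with a given truncation $E$ contribute
\[
\prod_{(p,q)\in\open(E)}(1-a_pa_q)\prod_{(p,q)\in\Delta_n}(a_pa_q)^{E_{pq}}
\]
to $\cK(J_z)$. The theorem follows since $1-a_pa_q=-\beta(x_p\oplus x_q)$.
\end{proof}

For example, when $z=132$ the only restriction is $E_{21}\le1$, and we get $\GO_{132}=(x_1\oplus x_2)(1+a_1a_2)$.

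\subsection{Divided differences}

We need two lemmas. The first says that $\rho_m$ is supermodular away from the diagonal.

\begin{lemma}\label{super-lem}
If $m$ is a monomial and $1\le p<q\le n$, then
\[
\rho_m(p-1,q)+\rho_m(p,q-1)\le\rho_m(p-1,q-1)+\rho_m(p,q).
\]
\end{lemma}

\begin{proof}
Induct on the degree of $m$, the case $m=1$ being trivial. Let $l$ be the smallest index occurring in $m$, and let $j$ be minimal with $u_{lj}\mid m$. Write $\rho=\rho_m$ and $\sigma=\rho_{m/u_{lj}}$. If $p\le l$ then $\rho(p-1,\cdot)=0$ and the claim is clear, so assume $p>l$.

The cell $(j,l)$ can only begin an antidiagonal for $m$, and $(l,j)$ can only end one. Moreover, $(j,l)$ can be prepended to any antidiagonal for $m/u_{lj}$ in rows less than $j$, and symmetrically for $(l,j)$. So for $l\le p'\le q'$ we have
\[
\rho(p',q')=\begin{cases}
\sigma(p',q')&\text{if }q'<j,\\
\max\{\sigma(p',q'),\ 1+\sigma(p',j-1)\}&\text{if }p'<j\le q',\\
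\max\{\sigma(p',q'),\ 1+\sigma(j-1,q')\}&\text{if }j\le p'.
\end{cases}
\]
If the inequality fails, then for some $k$ we have $\rho(p-1,q-1)=k$ and $\rho(p-1,q)=\rho(p,q-1)=\rho(p,q)=k+1$. By induction, $\sigma(p-1,q)$ and $\sigma(p,q-1)$ are not both $k+1$. In particular $q\ge j$. In each remaining case we reach the contradiction $\rho(p,q)\ge k+2$.
\begin{itemize}
\item Suppose $q=j$. Then $\sigma(p,j-1)=k+1$, so $\rho(p,q)\ge k+2$.
\item Suppose $p\le j<q$. Then $\sigma(p-1,j-1)<k$, so $\sigma(p-1,q)=k+1$. If $p=j$, this gives $\rho(p,q)\ge k+2$. If $p<j$, then $\sigma(p,q-1)\le k$ forces $\sigma(p,j-1)=k>\sigma(p-1,j-1)$. Summing the inequality for $\sigma$ over $(p,j),\dots,(p,q)$ gives $\sigma(p,q)>\sigma(p-1,q)=k+1$.
\item Suppose $j<p$. Then $\sigma(j-1,q-1)<k$, so $\sigma(p,q-1)=k+1$. Now $\sigma(p-1,q)\le k$ forces $\sigma(j-1,q)=k$. Summing over $(j,q),\dots,(p,q)$ gives $\sigma(p,q)>\sigma(p,q-1)=k+1$.\qedhere
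\end{itemize}
\end{proof}

Fix $i$, and let $G$ be as in Section~\ref{gr-sect}. Each $I_C$ is stable under the Borel subgroup of $G$ that preserves $\CC v_i$. So it defines a subbundle $\cI_C$ of the trivial bundle $\mathbb P^1\times S$, with fiber $gI_C$ over the line $\CC gv_i$. This bundle has finite rank in each degree.

\begin{lemma}\label{euler-lem}
We have $\ch H^0(\cI_C(1))=\delta_i(a_i^{-1}\ch I_C)$. If $C$ contains no condition $(i,i,k)$, then also $\ch H^0(\cI_C)=\delta_i(\ch I_C)$.
\end{lemma}

\begin{proof}
By localization at the two torus-fixed points of $\mathbb P^1$, the right sides are the equivariant Euler characteristics. So it is enough to show that $H^1$ vanishes. The ideal $I_C$ is an equivariant quotient of the sum of the modules $S\otimes\bigwedge^{k+1}V_p\otimes\bigwedge^{k+1}V_q$ over $(p,q,k)\in C$. The bundle associated to $\bigwedge^{k+1}V_p$ is trivial if $p\ne i$, and is a sum of copies of $\mathcal O$ and $\mathcal O(-1)$ if $p=i$. Thus the bundle in each claim is a quotient of a sum of line bundles of degree at least $-1$, and so has no $H^1$.
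\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $z'\ne z$ satisfy $\pi_iz'=z$. Then $r_z(p,q)=r_{z'}(p,q)$ for $p,q\ne i$. Since $z'(i)<z'(i+1)$, each $r_{z'}(i,q)$ equals $r_{z'}(i-1,q)+1$ or $r_{z'}(i+1,q)$. So the conditions of $z'$ with $p,q\ne i$ imply all the others. In particular, $I_{z'}$ is $G$-stable and contained in $I_z$.

Let $C$ consist of the conditions of $z$ with $(p,q)\ne(i,i)$. It is good by Theorem~\ref{thmD}, and Proposition~\ref{step-prop} gives $H^0(\cI_C)=\bigcap_g gI_C=I_{z'}$. As $\ch S$ is symmetric, Lemma~\ref{euler-lem} yields
\begin{equation}\label{key-eq}
\cK_{z'}=\delta_i\,\cK(I_C).
\end{equation}

\emph{Case (b).} Here $r_z(i,i)$ equals $r_z(i-1,i)+1$ or $r_z(i+1,i)$. So $I_C=I_z$, and \eqref{key-eq} is the claim.

\emph{Case (c).} We have $i+1=c_0<\dots<c_k$ and $b_k=i$, with $k\ge1$. Every arc equals or encloses an innermost one. Consequently, for $1\le j\le k$,
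\begin{equation}\label{arc-eq}
\text{no arc }(b,c)\text{ of }z\text{ has }b>b_{j-1}\text{ and }c<c_j.
\end{equation}
Pass from $z$ to $y$ in $k$ steps, where step $j$ replaces the cycles $(b_{j-1},c_0),(b_j,c_j)$ by $(b_{j-1},c_j),(b_j,c_0)$. By \eqref{arc-eq}, each step raises the length by two, so $\linv(y)=\linv(z)+k$. Step $j$ lowers the rank function by one on $[b_{j-1},b_j)\times[c_0,c_j)$ and on its transpose. Let $\Omega$ be the union of these $k$ rectangles. Then
\[
r_{s_iy}=\begin{cases}r_z-1&\text{on }\Omega\text{ and its transpose},\\ r_z+1&\text{at }(i,i),\\ r_z&\text{elsewhere},\end{cases}
\qquad\text{and}\qquad r_y=\min\{r_z,r_{s_iy}\}.
\]
Hence $J_z+J_{s_iy}=J_y$ and $J_C\subseteq J_z\cap J_{s_iy}$.

For the reverse containment, let $m\in J_z\setminus J_C$. Then $\rho_m\le r_z$ except at $(i,i)$, where $\rho_m(i,i)=r_z(i,i)+1$. Take $(p,q)\in\Omega$, so that $p<i<q$. Summing Lemma~\ref{super-lem} over $(p,i]\times(i,q]$ gives
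\[
\rho_m(p,q)\le\rho_m(p,i)+\rho_m(i,q)-\rho_m(i,i)\le r_z(p,i)+r_z(i,q)-r_z(i,i)-1=r_z(p,q)-1.
\]
The last equality holds because, by \eqref{arc-eq}, the matrix of $z$ vanishes on that rectangle. So $m\notin J_{s_iy}$, and therefore $J_C=J_z\cap J_{s_iy}$. Now \eqref{key-eq} becomes
\begin{equation}\label{c-eq}
\cK_{z'}=\delta_i(\cK_z+\cK_{s_iy}-\cK_y).
\end{equation}
The involution $s_iy$ fixes $i$ and $i+1$, so its ideal is $G$-stable and $\delta_i\cK_{s_iy}=\cK_{s_iy}$. Dividing \eqref{c-eq} by $(-\beta)^{\linv(z')}$ gives the claim.

\emph{Case (a).} Now $z'$ fixes $i$ and $i+1$, and $r_z$ differs from $r_{z'}$ only at $(i,i)$. Put $k=r_z(i,i)=r_{z'}(i-1,i-1)$. A section of $\cI_z(1)$ is a linear map $f$ from the span of $v_i,v_{i+1}$ to $S$, such that $f(gv_i)\in gI_z$ for all $g\in G$. Every linear map into $I_{z'}$ is a section, and we claim that there are no others.

Let $A$ be a symmetric form on $V$ whose northwest ranks are exactly $r_{z'}$. Such forms are dense in the irreducible variety $X_{z'}$. The form $A$ has rank $k$ on both $V_{i-1}\times V_{i-1}$ and $V_{i-1}\times V_{i+1}$, and rank $k+2$ on $V_{i+1}\times V_{i+1}$. So after adding elements of $V_{i-1}$ to $v_i$ and $v_{i+1}$, these two vectors span a nondegenerate plane orthogonal to $V_{i-1}$. The plane has two distinct isotropic lines. They give two independent vectors $v=gv_i$ such that $A$ has rank $k$ on $V_{i-1}+\CC v$, which means that $gI_z$ vanishes at $A$. Thus all values of $f$ vanish at $A$. Since $I_{z'}$ is prime, the claim follows.

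Lemma~\ref{euler-lem} now gives $\delta_i(a_i^{-1}\cK_z)=(a_i^{-1}+a_{i+1}^{-1})\cK_{z'}$. Multiplying by $a_ia_{i+1}$ gives $\delta_i(a_{i+1}\cK_z)=(a_i+a_{i+1})\cK_{z'}$, which is the identity in (a).

Finally, every $z'\ne w_0$ has $\pi_iz'\ne z'$ for some $i$. The corresponding identity expresses $\GO_{z'}$ through involutions with larger $\linv$, so the recurrence terminates.
\end{proof}

\subsection{A negative coefficient}

\begin{example}\label{neg-ex}
Take $z=456123$ and $i=3$. This is Case (c), with $k=2$ and
\[
z'=351624,\qquad y=564312,\qquad s_3y=563412.
\]
The involutions $z$, $y$, and $s_3y$ avoid $132$, so their $K$-polynomials are products. Put $Q=(1-a_1^2)(1-a_1a_2)(1-a_2^2)$, $f=a_1+a_2$, and $g=a_1a_2$. Then
\[
\cK_z+\cK_{s_3y}-\cK_y=Q\,(1-fa_3+ga_3^2)\,(1-fa_3^2a_4+ga_3^2a_4^2).
\]
The operator $\delta_3$ is linear over polynomials symmetric in $a_3,a_4$. It sends $1$, $a_3$, $a_3^2$, $a_3^3$ to $1$, $0$, $-a_3a_4$, $-a_3a_4(a_3+a_4)$, respectively. So \eqref{c-eq} gives
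\[
\cK_{351624}=Q\,\bigl(1-ga_3a_4+(g-f^2)a_3^2a_4^2+fg(a_3+a_4)a_3^2a_4^2-g^2a_3^3a_4^3\bigr).
\]
The unique term of top degree is $a_1^5a_2^5a_3^3a_4^3$. Since $\linv(351624)=5$, this proves \eqref{neg-eq}.
\end{example}

\section{Final remarks and future directions}

Orbit closures of $\mathsf O_n$ need not be normal or Cohen--Macaulay; see \cite{Pin} and \cite[\S2.2]{WY}. So the usual geometric source of positivity is unavailable for $\GO_z$, and Example~\ref{neg-ex} shows that positivity itself fails. We do not know which involutions $z$ give polynomials with nonnegative coefficients.

Theorem~\ref{thmB} is indexed by fillings of $\Delta_n$, the region that supports the involution pipe dreams of \cite{HMP}. It is not a bumpless formula. By \eqref{neg-eq}, any bumpless formula for all $\GO_z$ must have signed weights, and we have not found one.

\end{document}
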